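# Ratings as a Substitute for Transfers: A Sharp 2/e Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal who cannot pay an agent can still motivate him by controlling what a competitive market learns about his quality. I ask how much she loses by having only this instrument. If the ability density is single-peaked and the cost of quality has increasing elasticity, the optimal rating induces at least $2/e\approx73.6\%$ of the expected quality attainable by any self-financing mechanism with transfers. The constant is sharp. For arbitrary densities the guarantee is $1/e$, and it is again $2/e$ if the principal can deny market access at random. Randomization is essential: deterministic ratings guarantee no positive share. The proof rests on a duality theorem that characterizes optimal ratings for every single-peaked density and strictly convex cost. With quadratic cost and arbitrary densities, the largest possible gain from randomization lies between $34.6\%$ and $44.5\%$.

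## 1. Introduction

A regulator who wants safer products can tax bad ones and subsidize good ones. She can also publish ratings and let buyers do the paying. Schools, platforms and certifiers often have only the second option.

Ratings are the weaker instrument. A tax schedule can move money between any two producers. A rating moves money only by making buyers confuse one producer with another, which takes from the better producer and gives to the worse. How much quality is lost as a result?

I study this question in the model of Xiao (2024). An agent privately knows his ability and chooses quality. The principal commits to a possibly stochastic rating, and a competitive market pays the agent his expected quality given the rating. Xiao gives sufficient conditions for simple deterministic ratings to be optimal and for randomization to help. He also solves one stochastic example with computer assistance. The optimal rating is otherwise unknown, as is its performance relative to transfers.

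The main result (Theorem 2) compares ratings with the best mechanism that may use arbitrary transfers but no outside funds. Suppose the elasticity of the cost function is increasing, with smallest value $p$. For every single-peaked density, ratings attain at least the share

$$\gamma(p)=\frac{p+1}{p^{\,p/(p-1)}}\ \ge\ \frac2e$$

of this benchmark. For each such cost with $p>1$, this is exactly the worst-case share. Without single-peakedness, at least half of the guarantee survives. Without the elasticity condition, there is no positive guarantee.

To prove this, I first solve the rating problem (Theorem 1). Its value is the smallest area under the upper envelope of a family of lines, indexed by one concave function. The same envelope gives necessary and sufficient conditions for optimality. The comparison with transfers then follows from a crossing argument between two monotone shadow prices.

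Randomization is what makes the guarantee possible. In the examples of Xiao (2024), it raises quality by $0.37\%$ and $10.69\%$. I show that it can multiply quality by an arbitrarily large factor, even with a decreasing density. For quadratic cost, I bound the gain over all densities.

**Literature Review.** The closest paper is Xiao (2024), whose model and feasibility condition I use. Saeedi and Shourideh (2020) obtained a similar feasibility condition, and Saeedi and Shourideh (2026) study ratings under pure moral hazard. Zapechelnyuk (2020) and Rodina and Farragut (2020) analyze deterministic ratings. Albano and Lizzeri (2001) show that disclosure and fees are interchangeable when fees are unrestricted. I measure how far disclosure goes alone.

Hartline and Roughgarden (2008) ask a parallel question about money burning in allocation problems. Chen et al. (2022) maximize total quality with an exogenous reward budget and show that linear rewards attain half of the optimum. Here the budget is the quality produced, and rewards must be consistent with Bayes' rule.

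The duality argument is in the tradition of Lagrangian methods for delegation (Amador and Bagwell, 2022; Kleiner, 2026) and persuasion (Dworczak and Martini, 2019). As Xiao stresses, the majorization constraint links two choice variables, so the results of Kleiner, Moldovanu and Strack (2021) do not apply directly. The problem is also not convex as stated, and Lemma 3 deals with this.

## 2. The Model

### 2.1 Setup

**Agent.** Ability $\theta\in\Theta=[\underline\theta,\bar\theta]$, with $0<\underline\theta<\bar\theta$, has distribution $F$ and a continuous density $f>0$. Write $S=1-F$, with $S=1$ on $[0,\underline\theta]$. Quality $q\ge0$ costs $c(q)/\theta$. The function $c$ is continuously differentiable and strictly convex, with $c(0)=c'(0)=0$ and $c'(q)\to\infty$. The agent can always secure a payoff of zero.

**Principal.** The principal maximizes expected quality. She commits to a rating scheme, which maps each quality to a distribution over signals.

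**Competitive market.** The market sees the signal and pays the posterior mean of quality. As in Xiao (2024), I consider the principal's preferred perfect Bayesian equilibrium.

Let $V$, $V^D$ and $V^P$ be the values of all ratings, deterministic ratings and pass/fail tests. Define $q_i(\theta)>0$ by $c(q_i(\theta))=\theta q_i(\theta)$. Then $V^P=\max_\theta q_i(\theta)S(\theta)$. Let $c^*(a)=\max_q\{aq-c(q)\}$.

"Increasing" and "decreasing" are meant weakly. The density is *single-peaked* if it is increasing below some $\theta_m\in\Theta$ and decreasing above it.

### 2.2 Direct Mechanisms and Feasibility

A *mechanism* is an incentive-compatible, individually rational pair $(q(\theta),w(\theta))$ of quality and expected income. By the standard envelope characterization, mechanisms are, up to changes at countably many types, exactly the pairs

$$w(\theta)=\nu([0,\theta]),\qquad c(q(\theta))=\int_{[0,\theta]}t\,d\nu(t),\tag{1}$$

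where $\nu$ is a finite measure on $[0,\bar\theta)$. In particular, $\mathbf E[w]=\int S\,d\nu$.

A mechanism can also be described one unit of quality at a time. For $0<z<q(\bar\theta)$, let $\tau(z)=\min\{\theta\in\Theta:q(\theta)\ge z\}$ be the lowest type that supplies unit $z$. Then

$$w(\theta)=u+\int_0^{q(\theta)}\frac{c'(z)}{\tau(z)}\,dz,\tag{2}$$

where $u\ge0$ is the payoff of the lowest type. Conversely, any $u\ge0$ and any increasing map $\tau$ from a bounded interval $(0,\bar z)$ into $[\underline\theta,\bar\theta)$ define a mechanism.

The *surplus* generated by the types above $\theta$ is

$$D(\theta)=\int_\theta^{\bar\theta}(q-w)\,dF.$$

**Lemma 1** (Xiao, 2024, Lemmas 1–4). *A mechanism is induced by a rating if and only if $D\ge0$ on $\Theta$ and $D(\underline\theta)=0$. It is induced by a deterministic rating if and only if $w=q$.*

Call a mechanism *feasible* if it is induced by a rating. Since my smoothness assumptions are weaker than Xiao's, the appendix includes a short proof.

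### 2.3 Discussion of Assumptions

The comparison with transfers uses one further condition.

**Condition (E).** *The elasticity $\varepsilon(q)=qc'(q)/c(q)$ is increasing.*

Under (E), write $p=\lim_{q\downarrow0}\varepsilon(q)\ge1$. The condition holds for $q^p$ with $p>1$, for every positive combination of such powers, and for $e^q-1-q$.

## 3. The Transfer Benchmark

Suppose the principal can combine any disclosure policy with any taxes and subsidies, but cannot run an expected deficit. The market pays $\mathbf E[q]$ on average, so her problem is

$$V^T=\sup\{\mathbf E[q]:\ (q,w)\text{ is a mechanism and }D(\underline\theta)\ge0\}.\tag{T}$$

This benchmark also covers menus and random quality assignments. Replacing a lottery over qualities by the sure quality with the same cost preserves incentives and raises mean quality.

By Lemma 1, $V^D\le V\le V^T$. Transfers face one budget constraint, while ratings face one for every upper tail of types.

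**Lemma 2.** *For every $k\ge0$,*

$$V^T\le\int_0^\infty\max_{\theta\in\Theta}S(\theta)\Big[1+k\Big(1-\frac{c'(z)}{\theta}\Big)\Big]dz .$$

Indeed, by (2),

$$\mathbf E[q]+kD(\underline\theta)=-ku+\int_0^{q(\bar\theta)}S(\tau)\,[1+k(1-c'/\tau)]\,dz,$$

and the maximum in the lemma is nonnegative because $S(\bar\theta)=0$. The multiplier $k$ is the shadow price of surplus.

## 4. Optimal Stochastic Ratings

### 4.1 Principal's Problem

By (1), the inequalities $D\ge0$ are convex constraints on $\nu$, but the equality $D(\underline\theta)=0$ is not. Feasible mechanisms have $\mathbf E[q]=\mathbf E[w]$, so $V$ is bounded above by the convex program

$$\bar V=\max\{\mathbf E[w]:\ (q,w)\text{ is a mechanism and }D\ge0\}.\tag{R}$$

Problem (R) lets the principal destroy surplus, which a rating cannot do. The next lemma limits the value of this option.

**Lemma 3.** *Problem (R) has a solution, and $V\ge\bar V-V^P$. Hence $V\ge\bar V/2$. If $f$ is single-peaked, some feasible mechanism solves (R), so $V=\bar V$.*

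**Remark 1.** The proof finds a solution in which any leftover surplus comes from a single group at the lowest positive quality, with allocation $(q_0,w_0)$. Suppose the principal can also deny market access, in which case the agent earns nothing and his quality is not counted. She can then admit this group with probability $w_0/q_0$ and reveal its quality. She therefore obtains at least $\bar V$ for every density.

### 4.2 Which ratings are optimal?

Let $\Psi$ be the set of continuous, concave, increasing functions $\psi:[0,1]\to\mathbb R_+$ with $\psi(1)\ge1$. Each satisfies $\psi(s)\ge s$. Given $\psi$, assign to type $\theta$ the decreasing line

$$\ell_\theta(m)=S(\theta)+\big[\psi(S(\theta))-S(\theta)\big]\Big(1-\frac m\theta\Big),$$

and define

$$\Phi_\psi(m)=\max\Big\{0,\ \max_{\theta\in\Theta}\ell_\theta(m)\Big\},\qquad J(\psi)=\int_0^\infty\Phi_\psi(c'(z))\,dz .$$

The number $\ell_\theta(m)$ is the value of having all types above $\theta$ supply a unit whose marginal cost is $m$. It equals the quality gained plus the shadow value of the surplus generated.

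**Theorem 1.** *For every density, $\bar V=\min_{\psi\in\Psi}J(\psi)$.*

*If $f$ is single-peaked, this minimum equals $V$. Moreover, a feasible mechanism is optimal if and only if some $\psi\in\Psi$ satisfies:*

1. *$\ell_{\tau(z)}(c'(z))=\Phi_\psi(c'(z))$ for almost every $z<q(\bar\theta)$, and $\Phi_\psi(c'(z))=0$ for $z>q(\bar\theta)$;*
2. *$\psi$ is affine on $S(I)$ for every open interval $I$ on which $D>0$;*
3. *$\psi(0)\,[q(\bar\theta)-w(\bar\theta)]=0$ and $[\psi(1)-1]\,u=0$.*

*Any minimizer of $J$ works for every optimal mechanism.*

The design problem thus reduces to minimizing a convex functional of one concave function. Each unit of quality is then assigned to a type whose line is highest.

For example, consider an interval on which $D>0$ and $q$ is continuous and strictly increasing. There $\psi(s)=\alpha+Ns$ for some constants $\alpha$ and $N$, and condition 1 gives

$$\big[\alpha+(N-1)(S(\theta)+\theta f(\theta))\big]\,c'(q(\theta))=N\theta^2f(\theta).$$

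So the formula in Example 3 of Xiao (2024) has the form that every such interval must take.

### 4.3 How much is lost without transfers?

Let $\gamma(p)=(p+1)/p^{p/(p-1)}$ for $p>1$, and let $\gamma(1)=2/e$. This function is continuous and increasing, with $\gamma(2)=3/4$.

**Theorem 2.** *Suppose (E) holds.*

1. *If $f$ is single-peaked, then $V\ge\gamma(p)\,V^T\ge\frac2e\,V^T$.*
2. *For every cost with $p>1$, the infimum of $V/V^T$ over single-peaked densities equals $\gamma(p)$. It is approached by uniform densities. Hence $2/e$ cannot be improved.*
3. *For every density, $\bar V\ge\gamma(p)\,V^T$ and $V\ge\frac12\gamma(p)\,V^T\ge\frac1e\,V^T$.*

By Remark 1, a principal who can deny market access obtains the full share $\gamma(p)$ for every density.

**Intuition.** Under ratings, the shadow price of surplus at type $\theta$ is $\psi(S(\theta))/S(\theta)-1$. It is increasing in $\theta$, because the surplus of a high type can subsidize anyone below him.

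Now decompose the envelope $\Phi_\psi$ into survival functions of uniform distributions. Each component has a natural shadow price for transfers. Under (E), this price is lower for components that reach higher types, because their quality responds less to subsidies.

An increasing schedule and a decreasing schedule are separated by a constant. Using that constant in Lemma 2 reduces the comparison to uniform distributions, where it can be computed.

Condition (E) cannot be dropped.

**Proposition 1.** *Without (E), $V/V^T$ can be arbitrarily close to zero, even when $F$ is uniform.*

In the example, the first units of quality are nearly free, and high types respond very strongly to a subsidy. The principal wants to tax low types to pay high types, which no rating can do.

## 5. The Value of Randomization

### 5.1 Can deterministic ratings replace transfers?

**Proposition 2.** *For every $M$, there are a smooth decreasing density and a cost satisfying (E) such that $V>M\,V^D$. Hence deterministic ratings guarantee no positive share of $V^T$ under the assumptions of Theorem 2.1.*

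In the example, most types fall just short of covering their cost when they are paid their quality. Under any deterministic rating they produce almost nothing. A small subsidy from the few able types brings all of them into the market, and a stochastic rating delivers it.

### 5.2 Quadratic cost and arbitrary densities

With quadratic cost, the gain from randomization is bounded whatever the shape of the density.

**Proposition 3.** *Let $c(q)=q^2/2$. Taking suprema over all type intervals and densities,*

$$1+\frac{\ln2}{2}\ \le\ \sup\frac V{V^D}\ \le\ \sup\frac{V^T}{V^D}\ \le\ \frac{13}9 .$$

In particular, $V\ge\frac9{13}V^T$ for every density.

## 6. Conclusion

When ability is single-peaked and cost elasticity is increasing, a principal who controls only information obtains at least $2/e$ of the quality she could obtain with self-financing transfers. To do so she may have to randomize, and the loss from refusing to randomize can be nearly total.

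Two constants remain undetermined. For arbitrary densities and no power to deny access, I have shown only that the worst-case share under (E) lies between $1/e$ and $2/e$. In Proposition 3, I conjecture that the lower bound is exact, but I have not proved it.

## Appendix A. Proofs

### A.1 Proof of Section 2

**Proof of Lemma 1.** *Necessity.* Single crossing makes $q$ increasing, and at most countably many types mix. Let $\omega$ be the market wage. Since $\omega=\mathbf E[q\mid\text{signal}]$ and $w=\mathbf E[\omega\mid\theta]$, we have $\mathbf E[w]=\mathbf E[q]$. Applying Jensen's inequality twice, with $x=q(\theta)$, gives

$$\int_\theta^{\bar\theta}(w-x)\,dF\le\mathbf E(w-x)^+\le\mathbf E(q-x)^+=\int_\theta^{\bar\theta}(q-x)\,dF .$$

Thus $D(\theta)\ge0$.

*Sufficiency.* The measures $\mu^+=(w-q)^+dF$ and $\mu^-=(q-w)^+dF$ have equal mass, and $\mu^-$ first-order dominates $\mu^+$. Their quantile coupling therefore pairs each overpaid type $\theta$ with an underpaid type $\theta'\ge\theta$.

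Give every type with $w\ge q$ the score $w$. For an underpaid type $\theta'$, draw a partner $\theta$ from the coupling. Give him the score $w(\theta)$ with probability

$$\frac{q(\theta')-w(\theta')}{q(\theta')-w(\theta)}\in(0,1],$$

and the score $q(\theta')$ otherwise. On the null set where the partner is undefined, give the score $w(\theta')$.

Each type's expected score is $w$. For every bounded measurable $h$,

$$\mathbf E[(q-\text{score})\,h(\text{score})]=-\int h(w)\,d\mu^++\int h(w)\,d\mu^+=0 .$$

So paying the score is consistent with Bayes' rule. Types with the same quality have the same $w$. Averaging their lotteries therefore yields a rating that depends only on quality. Qualities outside the range of $q$ receive a null signal that pays zero. Incentive compatibility and individual rationality rule out all deviations.

*Deterministic ratings.* Among qualities with the same signal, only the cheapest can be chosen, so $w=q$. Conversely, if $w=q$, the rating just constructed is deterministic. ∎

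### A.2 Proofs of Section 4

Let $d=D/S$, with $d(\bar\theta)=q(\bar\theta)-w(\bar\theta)$. This function is continuous on $\Theta$ and concave in $\nu$. For small $\epsilon>0$, the measure $\epsilon\delta_{\underline\theta}$ has $q>w$, because $c'(0)=0$. So (R) has a point with $d>0$ on $\Theta$, and $\bar V>0$.

**Proof of Lemma 3.**

*Step 1: Selecting a solution.* If $D\ge0$, then $w(\bar\theta)\le q(\bar\theta)$. Also $c(q(\bar\theta))\le\bar\theta w(\bar\theta)$, so $\nu$ has mass at most $q_i(\bar\theta)$.

Temporarily allow an atom at $\bar\theta$, which affects neither $D$ nor the objective. The measures on $[0,\bar\theta]$ with this mass bound and with $D\ge0$ form a weakly compact set. Hence (R) has a solution. Choose one that minimizes $\int t^2d\nu$. It has no atom at $\bar\theta$.

If $D(\underline\theta)=0$, this solution is feasible and we are done. Assume $D(\underline\theta)>0$, and let $b$ be the first zero of $D$.

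*Step 2: One group holds the surplus.* Take three points in the support of $\nu$, with small disjoint neighborhoods $I_1,I_2,I_3$. The vectors $\int_{I_j}(1,t,t^2)\,d\nu$ are linearly independent, by the Vandermonde determinant. So some linear combination $\sigma$ of the restrictions $\nu|_{I_j}$ has moments $(0,0,1)$.

For small $\epsilon$, the measures $\nu\pm\epsilon\sigma$ are nonnegative. By (1), they leave $(q,w)$ unchanged above the neighborhoods, and they change it uniformly little elsewhere. They cannot both satisfy $D\ge0$. If they did, both would be optimal, and $\nu-\epsilon\sigma$ would have a smaller second moment.

Since $D$ is bounded away from zero on compact subsets of $[\underline\theta,b)$, it follows that $\nu$ has at most two support points in $[0,b)$. Thus $q$ and $w$ are constant just below $b$. There $q>w$, because $D>0=D(b)$.

If $b=\bar\theta$, then $d>0$ on $\Theta$, and $(1+\epsilon)\nu$ improves on $\nu$. So $b<\bar\theta$. Since $D\ge0$ to the right of $b$, right-continuity gives $q(b)\le w(b)$. Hence $\nu$ has an atom at $b$.

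The ratio $D(\theta)/(F(b)-F(\theta))$ is bounded away from zero on $[\underline\theta,b)$. So the perturbation argument still applies with $I_3=\{b\}$. Therefore $\nu$ has exactly one support point $a$ in $[0,b)$.

Types below $a$ receive $(0,0)$. Types in $[a,b)$ receive $(q_0,w_0)$, where $c(q_0)=aw_0$ and $q_0>w_0>0$. In particular, $w_0<q_0<q_i(a)$.

*Step 3: Removing the surplus.* The function $x\mapsto c(w_0+x)-aw_0-bx$ is negative at $0$. At $x=\nu(\{b\})$ it equals $c(w(b))-c(q(b))\ge0$. Let $x>0$ be a zero in this range, and put

$$y=w_0+x,\qquad t_0=\frac{aw_0+bx}{y}\in(a,b).$$

Replace the part $w_0\delta_a+x\delta_b$ of $\nu$ by $y\delta_{t_0}$. Types from $b$ upward are unaffected, and all lower types now have $q=w$. The new mechanism is feasible.

The objective falls by

$$\Delta=w_0S(a)+xS(b)-yS(t_0)\le w_0S(a)\le q_i(a)S(a)\le V^P .$$

Thus $V\ge\bar V-V^P$. Since $V\ge V^P$, we also have $V\ge\bar V/2$.

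*Step 4: Single-peaked densities.* Now $S$ is concave on $[0,\theta_m]$ and convex on $[\theta_m,\bar\theta]$. Let $L$ be the affine function that agrees with $S$ at $a$ and $b$. Then $\Delta=y[L(t_0)-S(t_0)]$. It suffices to rule out $\Delta>0$.

Suppose $S(t_0)<L(t_0)$. By concavity, $b>\theta_m$, and $S-L$ is negative at $\max\{t_0,\theta_m\}$. From that point on, $S-L$ is convex, and it vanishes at $b$. So it is positive to the right of $b$.

Take $b'$ slightly above $b$, and let $\tilde L$ be the affine function that agrees with $S$ at $a$ and $b'$. Then $\tilde L(b)>S(b)$, and convexity gives $\tilde L\ge S$ on $[b,b']$.

Replace $\nu|_{[a,b']}$ by two atoms at $a$ and $b'$ with the same total mass and mean. The objective rises by $\int_{[a,b']}(\tilde L-S)\,d\nu$, which is positive because of the atom at $b$. Types from $b'$ upward are unaffected. The new mass at $a$ tends to $w_0$ as $b'\downarrow b$, so types in $[a,b')$ have $q>w$. Hence $D\ge0$ still holds, which contradicts optimality. ∎

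**Proof of Theorem 1.** For a finite nonnegative measure $\Lambda$ on $\Theta$, let

$$\psi(s)=\int\min\{1,s/S(\theta)\}\,d\Lambda(\theta),$$

where the integrand is $1$ at $\theta=\bar\theta$. The functions so obtained are exactly the continuous, concave, increasing, nonnegative functions on $[0,1]$. We have $\psi(0)=\Lambda(\{\bar\theta\})$ and $\psi(1)=\Lambda(\Theta)$. Also, $\Lambda$ vanishes on an open interval $I\subset\Theta$ if and only if $\psi$ is affine on $S(I)$.

By (2),

$$\mathbf E[w]=u+\int_0^{q(\bar\theta)}S(\tau)\frac{c'}{\tau}\,dz,\qquad d(\theta)=-u+\int_0^{q(\bar\theta)}\min\Big\{1,\frac{S(\tau)}{S(\theta)}\Big\}\Big(1-\frac{c'}\tau\Big)dz .$$

The Lagrangian of (R) is therefore

$$\mathbf E[w]+\int d(\theta)\,d\Lambda(\theta)=[1-\psi(1)]\,u+\int_0^{q(\bar\theta)}\ell_{\tau(z)}(c'(z))\,dz .\tag{A.1}$$

Its supremum over mechanisms is infinite if $\psi(1)<1$. Otherwise it is at most $J(\psi)$. I claim that it then equals $J(\psi)$.

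Since $\psi\circ S$ is decreasing, $\ell_\theta(m)/m$ has increasing differences in $(\theta,m)$. So the smallest maximizer $\hat\tau(m)$ of $\theta\mapsto\ell_\theta(m)$ is increasing. The set on which $\Phi_\psi>0$ is an interval starting at zero. Take $u=0$ and $\tau(z)=\min\{\hat\tau(c'(z)),\bar\theta-\epsilon\}$ on a bounded interval $(0,\bar z)$ where $\Phi_\psi(c'(z))>0$. Letting $\epsilon\to0$ and then enlarging the interval proves the claim.

Problem (R) maximizes a linear functional over a convex set, subject to a concave constraint $d\ge0$ in $C(\Theta)$ that can be satisfied strictly. By the Lagrange duality theorem (Luenberger, 1969, §8.6, Theorem 1), its value is the minimum over $\Lambda$ of the supremum of (A.1). Thus $\bar V=\min_\Psi J$.

If $f$ is single-peaked, Lemma 3 gives $V=\bar V$. For a feasible mechanism and any $\psi\in\Psi$, (A.1) yields

$$J(\psi)-\mathbf E[q]=\int_0^{q(\bar\theta)}\big[\Phi_\psi(c')-\ell_\tau(c')\big]dz+\int_{q(\bar\theta)}^\infty\Phi_\psi(c')\,dz+\int d(\theta)\,d\Lambda(\theta)+[\psi(1)-1]\,u .$$

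All four terms are nonnegative. Since $d(\underline\theta)=0$, they all vanish exactly when conditions 1–3 hold. ∎

The next lemma handles one uniform component.

**Lemma A.1.** *Under (E), there is a decreasing function $k:(0,\infty)\to(0,\infty)$ such that*

$$G_a(m)=\max_{t>0}\ (a-t)^+\Big[1+k(a)\Big(1-\frac mt\Big)\Big]$$

*satisfies $\int_0^\infty G_a(c'(z))\,dz\le c^*(a)/\gamma(p)$ for every $a>0$.*

**Proof.** Write $x_+^2=(\max\{x,0\})^2$, and define

$$H(a)=\int_0^\infty\big(\sqrt a-\sqrt{c'(z)}\big)_+^2\,dz,\qquad k(a)=\frac{aH'(a)}{H(a)}-1 .$$

Differentiation gives $aH'(a)=\int\sqrt a\,(\sqrt a-\sqrt{c'})^+dz$, which exceeds $H(a)$. So $k>0$. It also gives

$$(2k(a)+1)H(a)=2aH'(a)-H(a)=\int_0^\infty(a-c'(z))^+dz=c^*(a).\tag{A.2}$$

Thus $(H(a)/\sqrt a)'=c^*(a)/(2a^{3/2})$. Since $H(a)/\sqrt a\to0$ as $a\to0$, integration yields

$$\frac1{2k(a)+1}=\frac{H(a)}{c^*(a)}=\frac12\int_0^1\frac{c^*(ar)}{c^*(a)}\,r^{-3/2}\,dr .\tag{A.3}$$

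At $a=c'(q)$, the elasticity of $c^*$ is $\varepsilon(q)/(\varepsilon(q)-1)$. By (E), it is decreasing in $a$. Hence $c^*(ar)/c^*(a)$ is increasing in $a$, and (A.3) shows that $k$ is decreasing. If $p>1$, then $c^*(ar)/c^*(a)\ge r^{p/(p-1)}$, so (A.3) also gives $k\le1/(p-1)$.

Fix $a$ and write $k=k(a)$. The maximum defining $G_a(m)$ is attained at $t=\sqrt{akm/(1+k)}$ when this is below $a$, and it is zero otherwise. So

$$G_a(m)=k\big(\sqrt{a(1+1/k)}-\sqrt m\big)_+^2 .$$

The elasticity of $H$ is at most $1+k$ above $a$. Together with (A.2), this gives

$$\int_0^\infty G_a(c')\,dz=kH\big(a(1+1/k)\big)\le\rho(k)\,c^*(a),\qquad\rho(k)=\frac{k(1+1/k)^{k+1}}{2k+1}.$$

Finally, $(\ln\rho)'(k)=\ln(1+1/k)-2/(2k+1)>0$. Also $\rho(1/(p-1))=1/\gamma(p)$ for $p>1$, and $\rho(k)\to e/2$ as $k\to\infty$. ∎

**Proof of Theorem 2.** By Lemma 3, parts 1 and 3 follow once we show $V^T\le\bar V/\gamma(p)$.

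*Step 1: Decomposing the envelope.* Let $\psi$ minimize $J$, and write $\Phi=\Phi_\psi$. This function is convex and decreasing. It tends to zero because $J(\psi)<\infty$. So there is a nonnegative measure $\lambda$ on $(0,\infty)$ with

$$\Phi(m)=\int(a-m)^+d\lambda(a),\qquad\bar V=\int c^*(a)\,d\lambda(a).$$

Moreover, $\Phi(\theta)\ge\ell_\theta(\theta)=S(\theta)$ on $\Theta$.

Let $G=\int G_a\,d\lambda(a)$. By Lemma A.1,

$$\int_0^\infty G(c'(z))\,dz\le\bar V/\gamma(p).\tag{A.4}$$

*Step 2: Two shadow prices.* For $\theta\in[\underline\theta,\bar\theta)$, define

$$k_1(\theta)=\frac{\psi(S(\theta))}{S(\theta)}-1,\qquad k_2(\theta)=\frac{\int k(a)(a-\theta)^+d\lambda(a)}{\int(a-\theta)^+d\lambda(a)}.$$

Both are finite and nonnegative. The function $k_1$ is increasing, because $\psi(s)/s$ is decreasing. The function $k_2$ is decreasing, because $k$ is decreasing and raising $\theta$ shifts the weights upward in the likelihood-ratio order.

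I claim that, for $j=1,2$ and all $m>0$,

$$G(m)\ge S(\theta)\,\big[1+k_j(\theta)(1-m/\theta)\big].\tag{A.5}$$

For $j=1$, choose $t=m$ in the definition of $G_a$ and integrate. This gives $G(m)\ge\Phi(m)\ge\ell_\theta(m)$, which is (A.5).

For $j=2$, choose $t=\theta$ and integrate. This gives $G(m)\ge\Phi(\theta)[1+k_2(\theta)(1-m/\theta)]$. If the bracket is positive, (A.5) follows from $\Phi(\theta)\ge S(\theta)$. Otherwise it follows from $G\ge0$.

*Step 3: A common shadow price.* Let $I_\theta$ be the closed interval with endpoints $k_1(\theta)$ and $k_2(\theta)$. For $\theta<\theta'$,

$$\min I_\theta\le k_1(\theta)\le k_1(\theta')\le\max I_{\theta'},\qquad\min I_{\theta'}\le k_2(\theta')\le k_2(\theta)\le\max I_\theta .$$

So these compact intervals intersect pairwise, and they have a common point $k^*\ge0$.

The right side of (A.5) is affine in the shadow price. Hence (A.5) holds with $k^*$ in place of $k_j(\theta)$, for every $\theta\in\Theta$. Lemma 2 and (A.4) now give $V^T\le\bar V/\gamma(p)$.

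*Step 4: Sharpness.* Every feasible mechanism has $w(\bar\theta)\le q(\bar\theta)$. By (1),

$$\int_\Theta w\,d\theta\le\bar\theta w(\bar\theta)-c(q(\bar\theta))\le c^*(\bar\theta).$$

So for a uniform distribution,

$$V\le\frac{c^*(\bar\theta)}{\bar\theta-\underline\theta}.\tag{A.6}$$

Let $p>1$, and let $F$ be uniform on $[\delta a,a]$. Measure types in units of $a$, and measure quality and income in units of $q_a=c'^{-1}(a)$. The cost becomes $c_a(x)=c(xq_a)/(aq_a)$, and $V/V^T$ is unchanged.

As $a\to0$, the function $c_a$ converges locally uniformly to $x^p/p$. Also $c_a^*(1)=1-c_a(1)\to1-1/p$.

Put $n=1/(p-1)$ and fix $\beta\in(0,1)$. Consider $q(\theta)=\beta(p\theta^2)^n$ with $u=0$, so that

$$w(\theta)=\frac{c_a(q(\theta))}{\theta}+\int_\delta^\theta\frac{c_a(q(t))}{t^2}\,dt .$$

Letting $a\to0$ and then $\delta\to0$,

$$\mathbf E[q]\to\frac{\beta p^n}{2n+1},\qquad\mathbf E[w]\to\frac{\beta^pp^n}{2n+1}.$$

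Since $\beta^p<\beta$, this mechanism eventually satisfies the constraint in (T). By (A.6), the upper limit of $V/V^T$ is at most

$$\frac{(1-1/p)(2n+1)}{\beta p^n}=\frac{\gamma(p)}\beta .$$

Letting $\beta\to1$ proves part 2. ∎

**Proof of Proposition 1.** Let $F$ be uniform on $[1/2,1]$, and let

$$c_n(q)=(1+q^n)^{1/n}-1+q^2/n,\qquad n\ge2 .$$

Then $c_n(q)\ge(q-1)^+$, and $c_n(q)\to(q-1)^+$. By (A.6), $V\le2c_n^*(1)\le2$.

Fix $\delta\in(0,1/2)$ and put $M=1/(4\delta^2)$. Assign quality $1$ below $1-\delta$ and quality $1+M$ above it, with $u=0$. The two incomes converge to $0$ and $M/(1-\delta)$. Hence

$$D(\underline\theta)\to1-\frac{2\delta^2M}{1-\delta}>0 .$$

So $V^T\ge1+1/(2\delta)$ for large $n$. ∎

### A.3 Proofs of Section 5

**Proof of Proposition 2.** Fix a small $\epsilon>0$. Let $\underline\theta=1/(1+\epsilon/8)$ and $\bar\theta=2$. Take a smooth decreasing density that equals $\epsilon$ on $[1,2]$. Let $c_n(q)=q^{1+1/n}+q^n$ with $n\ge2$. This cost satisfies (E), since $\ln c_n(e^x)$ is convex.

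A deterministic rating has $w=q$, so individual rationality gives $c_n(q)\le\theta q$. This forces $q\le\theta^n$ for $\theta<1$, and $q\le1$ for all types. Thus $\limsup_nV^D\le\epsilon$.

Now assign quality $1/3$ below $3/2$ and quality $2/3$ above it, with $u=0$. The two incomes converge to $1/3+\epsilon/24$ and $5/9+\epsilon/24$. For large $n$, the upper group therefore has $q>w$. Moreover,

$$D(\underline\theta)\to\frac\epsilon2\cdot\frac19-\frac\epsilon{24}>0 .$$

Since $D$ is affine in $S$ on each group, $D\ge0$ throughout. By Lemma 3, $V=\bar V\ge1/3$ for large $n$. ∎

**Proof of Proposition 3.**

*Upper bound.* Apply Lemma 2 with $k=1$. By continuity, it suffices to show that

$$\int_0^{2\bar\theta}S(\tau(z))\,(2-z/\tau(z))^+dz\le\frac{13}9V^D$$

whenever $\tau$ is measurable and takes finitely many values $\theta_1<\dots<\theta_n$ in $\Theta$. The left side equals $\mathbf E[R]$, where

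$$R(\theta)=\int_0^{2\bar\theta}\mathbf 1\{\tau(z)\le\theta\}\,(2-z/\tau(z))^+dz .$$

For every $\theta>0$,

$$\theta R(\theta)+2\int_0^\theta R\le\theta^2\int_0^2\max_{0<t\le1}(3-2t)\Big(2-\frac zt\Big)dz=\frac{26}9\theta^2 .\tag{A.7}$$

Here the maximum equals $6+2z-4\sqrt{3z}$ for $z\le4/3$, and $2-z$ for $z\ge4/3$.

I construct a random increasing step function $Z$ whose mean is $\frac9{13}R$. It starts at zero. At each $\theta_j$, it either stays at its current value $Y$ or, if $Y<\theta_j$, moves to $2\theta_j-Y$. Every such path satisfies

$$(\theta-Z(\theta))^2=\theta^2-2\int_0^\theta Z .\tag{A.8}$$

This is the envelope condition with $w=q=Z$. So every path is induced by a deterministic rating.

Suppose $Z$ has the required mean below $\theta_j$. By (A.8), $|\theta_j-Y|\le\theta_j$. Moving every eligible path would give the mean

$$\theta_j+\mathbf E|\theta_j-Y|\ \ge\ \theta_j+\frac{\mathbf E(\theta_j-Y)^2}{\theta_j}\ =\ 2\theta_j-\frac{18}{13\,\theta_j}\int_0^{\theta_j}R\ \ge\ \frac9{13}R(\theta_j).$$

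The last step is (A.7). Moving no path gives a mean of at most $\frac9{13}R(\theta_j)$. So moving eligible paths with a suitable probability gives exactly this mean. Some realization then has expected quality at least $\frac9{13}\mathbf E[R]$.

*Lower bound: one block.* Let $\mu_0$ be the truncated equal-revenue distribution with density $\theta^{-2}$ on $[1,2)$ and an atom of size $1/2$ at $2$. Write $S_0(\theta)=\mu_0([\theta,\infty))$.

Every deterministic schedule satisfies $\int q\,d\mu_0\le2$. To see this, extend the schedule to types below $\underline\theta$ by letting them choose between zero and the lowest type's quality. By (1), it then grows continuously only where $q=\theta$, and it jumps from $x$ to $x'$ only at $\theta=(x+x')/2$.

In $\int q\,d\mu_0=\int S_0\,dq$, each increase contributes at most the corresponding increase in $\min\{q,2\}$. The only nontrivial case is a jump with $x'>2$ and $\theta\le2$. It contributes $(x'-x)/\theta=2-2x/\theta\le2-x$.

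Now let $\nu_0=\frac12\delta_1+\mathrm{Leb}|_{[1,2]}+3\delta_2$. It gives $(q_0,w_0)=(\theta,\theta-\frac12)$ on $[1,2)$ and $(4,\frac92)$ at $2$. Hence

$$\int q_0\,d\mu_0=\int w_0\,d\mu_0=A,\qquad A:=2+\ln2 .$$

*Lower bound: many blocks.* Fix $n$ and $\beta\in(0,1)$, and let $K$ be large. Let $\mu_j$ and $\nu_j$ be the images of $\mu_0$ and $\nu_0$ under $\theta\mapsto K^j\theta$. Define the type measure and the mechanism

$$\mu=\sum_{j=1}^{n+5}K^{-j}\mu_j,\qquad\nu=\sum_{j=1}^{n+5}\beta_j^2K^j\nu_j,$$

where $\beta_j=\beta$ for $j\le n$ and $\beta_j=1/2$ for $j>n$. I leave $\mu$ unnormalized, which does not affect ratios.

By the one-block bound and scaling, $V^D\le2(n+5)$. Also $V^P\le2+4/(K-1)$.

As $K\to\infty$, the rescaled allocation on block $j$ converges uniformly to $(\beta_jq_0,\beta_j^2w_0)$. The block's wage bill tends to $\beta_j^2A$, and its surplus tends to $(\beta_j-\beta_j^2)A>0$.

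The top five blocks have $q>w$ pointwise, and their total surplus tends to $5A/4$. The deficit of any part of a lower block is at most that block's wage bill, which is below $A$. So for large $K$ we have $D\ge0$, with a positive margin below the top five blocks.

To obtain a smooth positive density, multiply types by an independent factor with a smooth density supported on $[1,1+\epsilon]$. Then add a uniform component of mass $\epsilon$ on the convex hull of the support. For fixed $K$, as $\epsilon\to0$, the bounds on $V^D$ and $V^P$ change by $o(1)$. The block surpluses and wage bills converge, because $q$ and $w$ are right-continuous.

Thus $D\ge0$ persists, and Lemma 3 gives

$$\frac V{V^D}\ge\frac{n\beta^2A-3}{2(n+6)} .$$

Letting $n\to\infty$ and then $\beta\to1$ yields $A/2=1+\frac12\ln2$. ∎

## References

Albano, G. L., and A. Lizzeri (2001). Strategic certification and provision of quality. *International Economic Review* 42, 267–283.

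Amador, M., and K. Bagwell (2022). Regulating a monopolist with uncertain costs without transfers. *Theoretical Economics* 17, 1719–1760.

Chen, M., P. Tang, Z. Wang, S. Xiao, and X. Yang (2022). Optimal anonymous independent reward scheme design. arXiv:2205.00192.

Dworczak, P., and G. Martini (2019). The simple economics of optimal persuasion. *Journal of Political Economy* 127, 1993–2048.

Hartline, J. D., and T. Roughgarden (2008). Optimal mechanism design and money burning. *Proceedings of STOC*, 75–84.

Kleiner, A. (2026). Optimal delegation in a multidimensional world. arXiv:2208.11835.

Kleiner, A., B. Moldovanu, and P. Strack (2021). Extreme points and majorization: Economic applications. *Econometrica* 89, 1557–1593.

Luenberger, D. G. (1969). *Optimization by Vector Space Methods*. Wiley.

Rodina, D., and J. Farragut (2020). Inducing effort through grades. Working paper.

Saeedi, M., and A. Shourideh (2020). Optimal rating design. Earlier version of arXiv:2008.09529.

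Saeedi, M., and A. Shourideh (2026). Optimal rating design under moral hazard. arXiv:2008.09529.

Xiao, P. (2024). Incentivizing agents through ratings. arXiv:2407.10525, revised version.

Zapechelnyuk, A. (2020). Optimal quality certification. *American Economic Review: Insights* 2, 161–176.
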